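\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{A short proof of the classification of annular Temperley-Lieb modules.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

The standard invariant of a subfactor is acted on by the Temperley-Lieb
diagrams drawn in an annulus. The main theorem of Jones' paper \cite{annular}
classifies the Hilbert space representations of these diagrams when the loop
parameter $\delta$ exceeds $2$, and gives their dimensions. There is an
irreducible module for each $k\geq1$ and each $k$th root of unity, and a family
of weight zero indexed by $0\leq\mu\leq\delta$, with the point $\mu=0$ doubled.
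This paper gives a shorter proof.

The modules are easy to write down. The difficulty is to show that their
invariant Hermitian forms are positive definite. Jones decomposes each graded
piece under the ordinary Temperley-Lieb algebra, which leaves one vector to be
examined. He shows that it is not null by computing coefficients of a
Jones-Wenzl idempotent, and finds the sign of its square length by deforming the
parameters to values where a model is known. The case $\mu=0$ needs another
argument. Jones and Reznikoff \cite{jr} went on to treat smaller $\delta$. One
can also deform from large $\delta$ using the Gram determinants. These were
found by Graham and Lehrer \cite{gl}, and again by Morin-Duchesne and
Saint-Aubin \cite{mdsa} through an intertwiner with the XXZ chain. In weight
zero there is an approach through quantum $SU(2)$, see \cite{pv}.

We replace all of this by one inequality, which serves for every module and
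gives positivity and linear independence together. Above the lowest weight
every diagram has an arc joining two neighbouring points $i$ and $i+1$. So every
vector is a sum $\sum w_i$, with $w_i$ having such an arc at $i$. By induction
the $w_i$ have lengths. If we choose the sum that minimises $\sum\|w_i\|^2$,
then all cross terms between non-neighbours are non-negative, and the
Cauchy-Schwarz inequality takes care of the neighbours. No determinant,
Jones-Wenzl idempotent, deformation or semisimplicity is needed, and sections 2
to 4 use no outside result.

The inequality has precursors. Discarding the terms that come from commuting
projections is familiar from Knabe's bound on spectral gaps \cite{knabe}, and
related estimates occur in Garland's method \cite{garland} and in Kassabov's
angle criterion \cite{kassabov}. Those arguments take place in a Hilbert space,
whereas here positivity of the form is what has to be proved. Covering a space
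of diagrams by the subspaces with a given arc is used for homological purposes
by Sroka \cite{sroka} and Boyde \cite{boyde}.

We also prove the two applications made in \cite{annular}. The first, on
Poincar\'e series, follows from the classification just as it does there. The
second is the existence and uniqueness of the $E_6$ and $E_8$ planar algebras,
whose subfactors were first constructed in \cite{bionnadal} and \cite{izumi}. We
keep Jones' plan of finding a generator in the planar algebra of the graph. He
locates it by counting the multiplicities of all modules of small weight (see
\cite{reznikoff}, \cite{imd} for the full decomposition). We remove that count,
and the non-degeneracy theorem it rests on, by giving a formula for the
generator. The formula is suggested by the relations of the preprojective
algebra of a star-shaped graph, as in \cite{schedler}. The remaining two steps
are adapted from Jones' transfer matrix calculation and from Bigelow's
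evaluation algorithm \cite{bigelow}.

\section{Notation.}

Our conventions are those of \cite{annular}. An {\it $(m,k)$-tangle} is a system
of disjoint strings in an annulus with $2m$ outer and $2k$ inner boundary
points. The regions are shaded alternately, and an unshaded interval is starred
on each boundary circle that has points. A boundary circle without points has
degree $0$ and is labelled $+$ or $-$ according to its shading. Tangles are taken
up to isotopy, which may turn the boundary circles. Their linear span, with each
contractible circle replaced by a factor $\delta>0$, is $ATL(m,k)$, and
$ATL_k=ATL(k,k)$. Tangles are composed by placing one in the hole of another.
The conjugate-linear involution $*$ turns them inside out.

A {\it through string} joins the two boundary circles. For $k\geq1$ let
$\rho\in ATL_k$ be the rotation by two points, so $\rho^*=\rho^{-1}$ and
$\rho^k=1$. The algebra $ATL_k$ is spanned by the powers of $\rho$ and the
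tangles with fewer than $2k$ through strings, and the latter factor through a
lower degree. Let $\sigma\in ATL(-,+)$ be a single non-contractible circle. Then
$ATL_+$ is spanned by the powers of $\sigma^*\sigma$, and $ATL_-$ by those of
$\sigma\sigma^*$.

For $m\geq2$ and $i\in\mathbb Z/2m$ let $\eps_i$ be the $(m,m-1)$-tangle with
$2m-2$ through strings and a short arc joining the outer points $i$ and $i+1$.
Its inner star may be placed in any unshaded interval. Put
$f_i=\delta^{-1}\eps_i\eps_i^*$. Straightening strings gives
$\eps_i^*\eps_i=\delta$ and
\begin{equation}\label{relations}
f_i=f_i^*=f_i^2,\qquad f_if_{i\pm1}f_i=\delta^{-2}f_i,\qquad
f_if_j=f_jf_i\quad(j\neq i\pm1).
\end{equation}

\begin{definition}
A {\rm $TL$-module} is a family $V=(V_+,V_-,V_1,V_2,\dots)$ of finite dimensional
complex vector spaces on which the $ATL(m,k)$ act compatibly with composition.
Its {\rm weight} is the lowest degree in which it is non-zero. A Hermitian form
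on the graded pieces is {\rm invariant} if $\ip{av}{w}=\ip{v}{a^*w}$. A {\rm
Hilbert $TL$-module} is a $TL$-module with a positive definite invariant form.
\end{definition}

\section{A positivity lemma.}

\begin{lemma}\label{key}
Let $H$ be a finite dimensional vector space with a Hermitian form, possibly
degenerate or indefinite. Let $f_i$, $i\in\mathbb Z/2m$, $m\geq2$, be operators
on $H$ satisfying {\rm(\ref{relations})}, the adjoint being understood with
respect to the form. Suppose that the form is positive definite on each $f_iH$
and that $H=\sum_{i\in I}f_iH$ for some $I\subseteq\mathbb Z/2m$. If $\delta>2$,
or if $\delta=2$ and $I\neq\mathbb Z/2m$, then the form is positive definite on
$H$.
\end{lemma}

Proof. Let $w\neq0$. The decompositions $w=\sum_{i\in I}w_i$ with $w_i\in f_iH$
form a non-empty affine subspace of the Hilbert space $\bigoplus_{i\in I}f_iH$.
Choose the one for which $\sum\|w_i\|^2$ is least, and put $w_i=0$ for
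$i\notin I$.

Suppose $i,j\in I$ are distinct and not neighbours. Since $f_i$ and $f_j$
commute, $u=f_iw_j$ lies in $f_iH\cap f_jH$. Any multiple of $u$ can be added to
$w_i$ and subtracted from $w_j$, so minimality gives $\ip{w_i}{u}=\ip{w_j}{u}$.
Hence
$$\ip{w_i}{w_j}=\ip{w_i}{u}=\ip{w_j}{u}=\ip{u}{u}\geq0.$$
If $i$ and $j$ are neighbours then
$\|f_iw_j\|^2=\ip{f_jf_if_jw_j}{w_j}=\delta^{-2}\|w_j\|^2$. The Cauchy-Schwarz
inequality in $f_iH$ gives
$$|\ip{w_i}{w_j}|=|\ip{w_i}{f_iw_j}|\leq\delta^{-1}\|w_i\|\,\|w_j\|.$$
Adding up,
\begin{align*}
\ip{w}{w}&\geq\sum_i\|w_i\|^2-\frac2\delta\sum_i\|w_i\|\,\|w_{i+1}\|\\
&=\Bigl(1-\frac2\delta\Bigr)\sum_i\|w_i\|^2
 +\frac1\delta\sum_i\bigl(\|w_i\|-\|w_{i+1}\|\bigr)^2.
\end{align*}
The $w_i$ are not all zero. So the first sum is positive, and the second is
positive if some $w_i$ is zero. $\square$

\section{The $TL$-modules for $\delta>2$.}

We first describe the modules. In each of them tangles act by composition on the
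outside.

(i) Let $k\geq1$ and $\omega^k=1$. The space $V^{k,\omega}_m$ is the quotient of
$ATL(m,k)$ by the tangles with fewer than $2k$ through strings and the relations
$T\rho=\omega T$. Let $\chi$ be the functional on $ATL_k$ with
$\chi(\rho^j)=\omega^j$ which vanishes on tangles with fewer than $2k$ through
strings. The form is $\ip{S}{T}=\chi(T^*S)$.

(ii) Let $0\leq\mu<\delta$. The space $V^\mu_m$ has as basis the $(m,+)$- and
$(m,-)$-tangles without circles. A non-contractible circle formed in a
composition is erased at the cost of a factor $\mu$, and the shading next to the
hole is reversed. The form is $\ip{S}{T}=\delta^c\mu^d$, where $T^*S$ has $c$
contractible and $d$ non-contractible circles and $0^0=1$. For $\mu=0$ the module
is the orthogonal sum of two modules $V^{0,+}$ and $V^{0,-}$, according to the
shading next to the hole. We reserve the symbol $V^\mu$ for $\mu>0$.

(iii) The space $V^\delta_m$ has as basis the Temperley-Lieb diagrams in a disc
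with $2m$ boundary points. The form is $\ip{S}{T}=\delta^c$, where $c$ circles
are formed by gluing $S$ to the mirror image of $T$.

These forms are Hermitian. They are invariant because $\ip{aS}{T}$ and
$\ip{S}{a^*T}$ are read from the same picture. Each of $V^{k,\omega}$, $V^\mu$,
$V^{0,\pm}$ and $V^\delta$ is generated by a unit vector $\psi$ which spans its
graded piece. It is the identity tangle in (i), and otherwise the empty diagram,
taken in degree $+$ except in $V^{0,-}$.

To find the dimensions, orient each outer arc clockwise along the boundary
interval that it cuts off from the hole. The $m-k$ arcs of a tangle in (i) or
(ii) are determined by their initial points, where $k=0$ in (ii). Every set of
$m-k$ points occurs, by cyclic matching of brackets. In (i) the tangles with
given arcs are $T,T\rho,\dots,T\rho^{k-1}$, which are distinct and give one
basis vector. So the dimension is $\binom{2m}{m-k}$ in both cases, for $m\geq1$.
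Turning the arcs by one point exchanges the bases of $V^{0,+}_m$ and
$V^{0,-}_m$. In (iii) the dimension is the Catalan number.

\begin{theorem}\label{positive}
For $\delta>2$ the forms on $V^{k,\omega}$, $V^\mu$, $V^{0,\pm}$ and $V^\delta$
are positive definite. For $V^{0,\pm}$ this also holds when $\delta=2$.
\end{theorem}

Proof. Let $V$ be one of these modules and $k$ its weight. The non-zero pieces of
degree $k$ are spanned by unit vectors. If $k=0$, the Gram matrix in degree $1$
is $\bigl(\begin{smallmatrix}\delta&\mu\\ \mu&\delta\end{smallmatrix}\bigr)$ for
$V^\mu$ and $(\delta)$ for the others, and so is positive definite.

Now let $m>\max(k,1)$ and suppose the form is positive definite on $V_{m-1}$.
Since $\eps_i^*\eps_i=\delta$, it is positive definite on
$\eps_iV_{m-1}=f_iV_m$. Every basis diagram of $V_m$ has an arc with both ends on
the outer boundary. An innermost such arc joins neighbouring points $i$ and
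$i+1$, and the diagram then lies in $\eps_iV_{m-1}$. So $V_m=\sum_if_iV_m$, and
lemma \ref{key} completes the induction for $\delta>2$.

A basis diagram of $V^{0,\pm}_m$ with only one innermost arc consists of $m$
nested arcs. The parity of its $i$ is then fixed by $m$ and the shading next to
the hole. So one index of the other parity can be left out of the sum, and lemma
\ref{key} applies for $\delta=2$ as well. $\square$

\begin{theorem}\label{main}
Let $\delta>2$. The modules $V^{k,\omega}$ $(k\geq1,\ \omega^k=1)$, $V^\mu$
$(0<\mu<\delta)$, $V^{0,\pm}$ and $V^\delta$ are irreducible Hilbert
$TL$-modules, no two of them isomorphic. Every Hilbert $TL$-module is an
orthogonal direct sum of copies of them.
\end{theorem}

Proof. They are Hilbert modules by theorem \ref{positive}. The orthogonal
complement of a submodule is a submodule. One of the two contains the generator
$\psi$, because $\psi$ spans its graded piece. This proves irreducibility. The
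modules are told apart by the degrees in which they are non-zero and by the
scalar by which $\rho$ or $\sigma^*\sigma$ acts on $\psi$.

Let $U\neq0$ be a Hilbert $TL$-module of weight $k$. We choose a unit vector $u$
of degree $k$ and a module $V$ in the list.

If $k\geq1$, let $u$ be an eigenvector of $\rho$, with eigenvalue $\omega$, and
let $V=V^{k,\omega}$. Tangles with fewer than $2k$ through strings kill $u$.

If $U_+\neq0$, let $u\in U_+$ be an eigenvector of $\sigma^*\sigma$, with
eigenvalue $\mu^2$, $\mu\geq0$. The tangles $\alpha\in ATL(1,+)$ and
$\beta\in ATL(1,-)$ consisting of one arc satisfy $\alpha^*\alpha=\delta$,
$\beta^*\beta=\delta$ and $\beta^*\alpha=\sigma$. Therefore
$\mu^2=\ip{\alpha u}{\beta\sigma u}\leq\delta\mu$, so $\mu\leq\delta$. Let $V$ be
$V^{0,+}$, $V^\mu$ or $V^\delta$ according to the value of $\mu$.

If $U_+=0$ and $U_-\neq0$, take any unit vector $u\in U_-$ and let $V=V^{0,-}$.
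Here $\sigma^*u=0$.

In each case every element of $ATL_k$ acts on $u$ and on $\psi$ by the same
scalar. So $\ip{au}{bu}=\ip{a\psi}{b\psi}$ for all $a,b\in ATL(m,k)$, and
$a\psi\mapsto au$ is a well defined isometric embedding of $V$ in $U$. Pass to
the orthogonal complement and repeat. Each graded piece is exhausted after
finitely many steps. $\square$

\medskip
The classification is summarised below.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Module & Weight & Action on $\psi$ & Dimension in degree $m\geq1$\\ \hline
$V^{k,\omega}$ & $k$ & $\rho=\omega$ & $\binom{2m}{m-k}$\\ \hline
$V^\delta$ & $0$ & $\sigma^*\sigma=\delta^2$ & $\frac1{m+1}\binom{2m}{m}$\\ \hline
$V^\mu$ & $0$ & $\sigma^*\sigma=\mu^2$ & $\binom{2m}{m}$\\ \hline
$V^{0,\pm}$ & $0$ & $\sigma=0$, resp.\ $\sigma^*=0$ & $\frac12\binom{2m}{m}$\\ \hline
\end{tabular}
\end{center}

\section{Poincar\'e series.}

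A $C^*$-planar algebra $P$ with positive definite spherically invariant partition
function \cite{planar} is a Hilbert $TL$-module, since $\ip{ax}{y}$ and
$\ip{x}{a^*y}$ are the same diagram on the sphere. We call $P$ a {\it subfactor
planar algebra} if also $\dim P_\pm=1$.

\begin{theorem}
Let $P$ be a subfactor planar algebra with $\delta>2$, and let
$\Phi(z)=1+\sum_{m\geq1}(\dim P_m)z^m$. If $a_k$ is the number of irreducible
summands of weight $k$ in $P$, then
$$\frac{1-q}{1+q}\,\Phi\Bigl(\frac q{(1+q)^2}\Bigr)+q=1+\sum_{k\geq1}a_kq^k.$$
In particular the left side has non-negative integer coefficients.
\end{theorem}

Proof. The only summand of weight zero is one copy of $V^\delta$. Let $C(z)$ be
the generating function of the Catalan numbers. Then
$\sum_m\binom{2m}{m-k}z^m=(zC^2)^k/\sqrt{1-4z}$ by \cite[section 5.4]{gkp}. For
$z=q/(1+q)^2$ we have $C=1+q$, $zC^2=q$ and $\sqrt{1-4z}=(1-q)/(1+q)$. So theorem
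\ref{main} gives $\Phi=1+q+\frac{1+q}{1-q}\sum_{k\geq1}a_kq^k$. $\square$

\section{The $E_6$ and $E_8$ planar algebras.}

In this section $k=3$ or $5$, $h=k(k+1)$ and $\delta=2\cos(\pi/h)$. Let $\Gamma$
be the tree with one trivalent vertex $c$ and arms of $1$, $2$ and $k-1$ edges.
It is $E_6$ or $E_8$, and its Coxeter number is $h$. Two pieces of general theory
will be used.

The first concerns principal graphs (\cite{ghj}, \cite{planar}). The principal
graph of a subfactor planar algebra $P$ with this $\delta$ is $A_{h-1}$,
$D_{h/2+1}$ or $\Gamma$, with base point at the end of a longest arm. The
dimension of $P_n$ is the number of closed walks of length $2n$ at the base
point. The simple summands of $P_n$ are indexed by the ends of walks of length
$n$, and the traces of their minimal projections are given by the
Perron-Frobenius vector. The span $TL_n\subseteq P_n$ of the Temperley-Lieb
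diagrams has the Catalan number as its dimension for $n\leq h-2$. Counting walks,
$P_k=TL_k$ for the graphs $A$ and $D$, while for $\Gamma$
\begin{equation}\label{count}
\dim P_n-\dim TL_n=0,\ 1,\ 2k+1\qquad\text{for }n=k-1,\ k,\ k+1.
\end{equation}

The second is the planar algebra $G$ of the graph $\Gamma$ \cite{bipartite}. It
is a $C^*$-planar algebra with parameter $\delta$, real structure constants, and
a positive definite spherically invariant partition function. The space $G_n$
consists of the functions on closed walks $(a_0,\dots,a_{2n-1})$ starting in a
fixed colour class. In $G_1$, the functions on edges, the images of $G_+$ and
$G_-$ are the functions of one endpoint and of the other. They meet in the
scalars because $\Gamma$ is connected. Let $\lambda$ be the Perron-Frobenius
vector. We normalise functions by multiplying their coefficients in the basis of
matrix units by $(\lambda_{a_0}\lambda_{a_n})^{1/2}$. Then $\rho$ shifts walks by
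two steps, and up to such a shift
\begin{equation}\label{cap}
(\eps_i^*\psi)(\dots,a,\dots)=\sum_{b\sim a}(\lambda_b/\lambda_a)^{1/2}\,
\psi(\dots,a,b,a,\dots).
\end{equation}

Say that a non-zero $\psi$ of degree $k$ has {\it type $\omega$} if
$\rho\psi=\omega\psi$ and $\eps_i^*\psi=0$ for all $i$.

\begin{lemma}\label{vector}
For $\omega=e^{\pm2\pi\ii/k}$, $G_k$ contains a self-adjoint vector of type
$\omega$.
\end{lemma}

Proof. In the free algebra on $x$ and $y$ put $z=-x-y$. Attach the letters
$x,y,z$ to the arms with $1,2,k-1$ edges. Let $u$ be the word $xyy$ if $k=3$ and
$xyxyy$ if $k=5$. Its $k$ cyclic permutations are distinct. So there is a linear
functional $\varphi$ in degree $k$ which is $1$ on $u$, vanishes on all words
other than these permutations, and satisfies
$$\varphi(wt)=\omega\,\varphi(tw)\qquad(\deg t=1,\ \deg w=k-1).$$
It vanishes on words containing $x^2$ or $y^3$. Also $\varphi(z^k)=0$, because
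$\varphi(z^k)=\omega\varphi(z^k)$.

Let $d(a)$ be the distance from $a$ to $c$. Give the weight $(-1)^{d(a)}t$ to a
step that leaves $a$ in the direction away from $c$ along the arm $t$, and the
weight $1$ to a step towards $c$. Let $W(\gamma)$ be the ordered product of the
weights of a walk $\gamma$. Fix $\zeta$ with $\zeta^2=\omega$. For every closed
walk $\gamma=(a_0,\dots,a_{2k-1})$, $W(\gamma)$ has degree $k$, and we put
$$g(\gamma)=\zeta^{-d(a_0)}\varphi(W(\gamma)).$$
Moving the first step of $\gamma$ to the end multiplies $g$ by $\zeta$: the factor
is $\zeta^{-1}\omega$ for a step away from $c$, and $\zeta$ for a step towards
$c$. The walk from $c$ that spells $u$ by excursions of length two has $g=1$. So
$g$ is non-zero on walks starting in either colour class.

We claim that $\sum_{b\sim a}g(\dots,a,b,a,\dots)=0$. By shifting we may assume
the walk is $(a,b,a)$ followed by a closed walk $\beta$ at $a$. If $a$ is not a
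leaf then $\sum_bW(a,b,a)=0$, since this sum is $x+y+z$ at $c$ and $t-t$ inside
the arm $t$. If $a$ is the end of an arm $t$ with $l$ edges, there is only one
$b$, and $W(a,b,a)=\pm t$. Moreover $W(\beta)$ ends in $t^l$. For either $\beta$
comes back to $a$ from $c$, or it stays in the arm and $W(\beta)=\pm t^{k-1}$.
Thus $W(\beta)t$ ends in $x^2$, $y^3$ or $z^k$, and
$\varphi(tW(\beta))=\omega^{-1}\varphi(W(\beta)t)=0$. This proves the claim.

By (\ref{cap}), $\psi(\gamma)=g(\gamma)\prod_j\lambda_{a_j}^{-1/2}$ and its
complex conjugate have the types $\omega$ and $\bar\omega$, in some order. The
involution permutes the $\eps_i^*$ and inverts $\rho$, so it preserves types.
One of $\psi+\psi^*$ and $\ii(\psi-\psi^*)$ is non-zero, and the lemma follows.
$\square$

\medskip
Let $A=\ii e^{\pm\pi\ii/2h}$, so that $\delta=-A^2-A^{-2}$. As in Kauffman's
bracket \cite{kauffman}, a crossing stands for $A$ times one smoothing plus
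$A^{-1}$ times the other, and the second Reidemeister move holds. Let
$t_i\in ATL(k+1,k)$ be obtained from $\eps_i$ by taking its arc round the other
side of the hole, over all $2k$ through strings. The inner star is put in any
interval that is then unshaded. The calculation in the next lemma is the one
Jones makes for his transfer matrix, and the resulting relation is Bigelow's
braiding relation.

\begin{lemma}\label{slide}
Let $\psi$ be a vector of type $\omega=e^{\pm2\pi\ii/k}$ in a Hilbert
$TL$-module. For a choice of $A$ depending only on $\omega$, we have
$\eps_i\psi=s_it_i\psi$ for all $i$. The scalar $s_i$ depends only on $\omega$
and the positions of the stars.
\end{lemma}

Proof. Since $|A|=1$, the second Reidemeister move gives $t_i^*t_i=\delta$. So
$t_i\psi$ and $\eps_i\psi$ both have square length $\delta\|\psi\|^2$. The tangle
$\eps_i^*t_i$ is a circle round the hole passing over $2k$ radial strings. A
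smoothing in which both kinds of choice occur has an arc joining two neighbouring
inner points, and so kills $\psi$. The two remaining smoothings are rotations
which differ by $\rho$, in a direction independent of $i$. Hence
$$\ip{t_i\psi}{\eps_i\psi}=\omega^jA^{-2k}\,(A^{4k}+\omega')\,\|\psi\|^2$$
for some $j$, where $\omega'$ is a fixed one of $\omega,\bar\omega$. Now
$A^{4k}=e^{\pm2\pi\ii/(k+1)}$. Choose the sign to agree with that in
$\omega'=e^{\pm2\pi\ii/k}$. As $\frac1k-\frac1{k+1}=\frac1h$, we get
$|A^{4k}+\omega'|=\delta$. So equality holds in the Cauchy-Schwarz inequality,
and the displayed formula determines $s_i$. $\square$

\begin{theorem}
Up to isomorphism there are exactly two subfactor planar algebras with principal
graph $E_6$, and exactly two with principal graph $E_8$. In each case there is a
conjugate-linear isomorphism between the two.
\end{theorem}

Proof. {\it Existence.} Let $P$ be the planar subalgebra of $G$ generated by the
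vector $\psi$ of lemma \ref{vector}. Place a closed diagram labelled by $\psi$
beside a string. By lemma \ref{slide} and the second Reidemeister move the string
can be passed over it. The result is a multiple of a closed diagram of the
opposite shading on the other side of the string. So the value of the diagram
lies in $G_+\cap G_-=\mathbb C$, and $P$ is a subfactor planar algebra. A vector
of type $\omega$ is orthogonal to $TL_k$, so the principal graph is $\Gamma$.
Complex conjugation in $G$ exchanges the types $\omega$ and $\bar\omega$, and so
maps $P$ conjugate-linearly onto a second example. The two are not isomorphic,
because $\rho$ has different eigenvalues on the line $P_k\ominus TL_k$.

{\it Uniqueness.} Let $P$ be any subfactor planar algebra with principal graph
$\Gamma$. The two vertices at distance $k$ from the base point give minimal
central projections $q_1,q_2\in P_k$, whose traces $\tau_1,\tau_2$ are determined
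by $\Gamma$. They are killed by all Temperley-Lieb diagrams other than the
identity, and their sum is the Jones-Wenzl idempotent $p_k\in TL_k$. So
$\psi=\tau_2q_1-\tau_1q_2$ is self-adjoint, spans $P_k\ominus TL_k$, and satisfies
\begin{equation}\label{square}
\psi^2=(\tau_2-\tau_1)\psi+\tau_1\tau_2\,p_k.
\end{equation}
As $P_{k-1}=TL_{k-1}$, $\psi$ has type $\omega$ for some $k$th root of unity
$\omega$. The subalgebra it generates also has principal graph $\Gamma$, and so is
all of $P$.

The $2k+2$ vectors $\eps_i\psi$ are orthogonal to $TL_{k+1}$, so by (\ref{count})
they are linearly dependent. Divided by $\|\psi\|^2$, their Gram matrix has
$\delta$ on the diagonal, powers of $\omega$ in cyclically adjacent positions, and
zeros elsewhere. The product of the adjacent entries round the cycle is
$\omega^{\pm1}$, because moving the arc once round the boundary turns the through
strings by two places. The eigenvalues are therefore $\delta+2\cos\theta$ with
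$e^{(2k+2)\ii\theta}=\omega^{\pm1}$. One of them vanishes, so
$\theta=\pi\pm\pi/h$ and $\omega=e^{\pm2\pi\ii/k}$.

It remains to show that $\omega$ determines the value of each closed diagram
labelled by $\psi$ with unshaded exterior. For then it determines the inner
products of all labelled tangles, and in two planar algebras with the same
$\omega$, substituting one generator for the other is a well defined isomorphism.
We use Bigelow's argument \cite{bigelow}.

Join the discs of the diagram to the exterior by disjoint paths. By lemma
\ref{slide}, the string that meets a path nearest to its disc can be taken round
the other side of the disc, and the new crossings smoothed. Repeating this, we
reach diagrams in which no string meets a path. Up to powers of $\omega$ these can
be drawn with the discs in a row, their stars on top and all strings below. Remove
the circles. If a string joins a disc to itself then some $\eps_i^*$ is applied to
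$\psi$, and the value is zero. Otherwise some disc is joined only to its
neighbours in the row. (If any string joins non-neighbours, take a disc lying
between the ends of a shortest such string.) This disc shares at least $k$ strings
with one neighbour. So the diagram contains $\psi^2$, and (\ref{square}) lowers the
number of discs. All the coefficients depend only on $\Gamma$ and $\omega$, and
induction finishes the proof. $\square$

\end{document}
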